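# Pseudorandom Codes from Random Oracles: Optimal Query Exponents and Matching Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The words of a pseudorandom code look like innocent data, yet a key holder can recognize them after they have been corrupted. When the noise rate is constant and the only cryptographic resource is a random oracle, polynomially many codewords are known to expose the code. This paper studies the exact exponent of that polynomial, for every memoryless cover source and memoryless attack channel on finite alphabets.

Suppose $S$ codewords of length $S^{o(1)}$ must remain undetectable. We prove that $S^{1-\eta+o(1)}$ detector queries are necessary and sufficient, where $\eta$ is the strong data-processing constant of the source and channel. For uniform bits flipped with probability $p$, the exponent is $4p(1-p)$. The converse allows adaptive detectors and places no limit on the encoder's queries. It rests on a concentration inequality for random decision trees.

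For longer codewords, we give a single-letter formula for the entire tradeoff between encoding cost and nonadaptive detection cost. In the binary case, $T$ queries on each side protect $T^{1/p-1+o(1)}$ codewords, and adaptive detection cannot protect more than $T^{1/p+o(1)}$. Our codes have negligible error and distinguishing probabilities, and their running times have the same exponents as their query counts.

## I. Introduction

A *pseudorandom code* [1] is a keyed, randomized code whose words cannot be told apart from samples of a given cover source. Such codes are used to watermark the output of generative models without changing its distribution. They also allow steganographic communication past a warden who adds noise to everything he forwards.

In both applications one key serves for a very large number of transmissions, and the encoder keeps no record of its earlier outputs. Four quantities then describe a code:

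1. **lifetime:** the number $S$ of codewords that can be released before a keyless observer notices them;
2. **robustness:** the noise through which a codeword can still be recognized;
3. **encoding cost:** the work of the encoder and the length of its output;
4. **detection cost:** the work needed to test one received word.

Codes with polynomial cost, superpolynomial lifetime and constant noise rate are known under structured hardness assumptions, such as variants of learning parity with noise [1]–[3]. One would prefer to rely on a hash function alone. A simple option is to derive many independent keys and have the detector try all of them, in the spirit of [4]. The detection cost is then at least linear in the lifetime. Another option is to send a random nonce followed by its keyed hash. This gives superpolynomial lifetime when the noise rate tends to zero [2].

Garg, Gunn and Wang [5] and Döttling, Müller and Rajasree [6] proved that no black-box construction of this kind has superpolynomial lifetime at a constant noise rate. Both proofs use hypercontractivity, and these two papers are the closest to ours. Later work treats edit channels [7] and the relation to key agreement [8]. The attacks of [5], [6] show that the lifetime is at most polynomial in the cost. To our knowledge, the degree of the polynomial has not been determined for bit flips at any constant rate.

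The degree matters, because a large polynomial lifetime is enough for most purposes. The corresponding question for key agreement has a classical answer: Impagliazzo and Rudich [9] gave a polynomial attack, and Barak and Mahmoody [10] showed that Merkle's quadratic gap is optimal.

We answer the question for pseudorandom codes in two settings. The first is that of short codewords, which covers watermarking, where one output is tiny compared with the number of outputs. Here we find the optimal detection exponent with no restriction on the encoder or on the form of the detector. The second allows long codewords, which make detection cheaper. Here we find the complete tradeoff for nonadaptive detectors. For adaptive detection of long codewords our bounds do not meet; they differ by at most one factor of the encoding cost in the lifetime.

Our codes address the oracle through the locality-sensitive filters of nearest-neighbor search [11]–[13]. Each address keys a tag made of sparse parities, as in [14], [1]. Our converses share with [5], [6], [9] the step of revealing frequently read parts of the oracle, and with [5], [6] the use of hypercontractivity. To reach the exact exponents, we track the *information* that a codeword carries about each oracle bit, instead of the queries common to encoder and detector.

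Sections II and III fix the notation and the model. Section IV states the decision-tree inequality, and Section V the main theorems. Section VI relates the model to public oracles. Section VII treats adaptive detection of long codewords, and Section VIII works out the binary case. Section IX concludes. The proofs are in the appendices.

## II. Notation

Sequences are written in boldface. All random variables take finitely many values. Entropy $H$, mutual information $I$, divergence $D$ and $\log$ are in base 2, and $\ln$ is the natural logarithm. The conditional divergence $D(p_{A|B}\|q_{A|B}|p_B)$ is averaged over $p_B$. We write $\mathrm{TV}$ for total variation distance, and use Pinsker's inequality in the form $\mathrm{TV}\le\sqrt D$. The uniform probability mass function (PMF) is $\mathbb U$. A quantity is *negligible* if it is $S^{-\omega(1)}$ as $S\to\infty$.

## III. Problem Statement

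### A. Cover Source and Attack Channel

Fix a PMF $p_X$ on a finite set $\mathcal X$ and a memoryless channel $W$ from $\mathcal X$ to a finite set $\mathcal Y$. Let $(X,Y)\sim p_{XY}=p_XW$. We assume that $p_X$ and $p_Y$ have full support and that $I(X;Y)>0$. Throughout, $(\mathbf X_0,\mathbf Y_0)\sim p_{XY}^n$ denotes an innocent pair, independent of everything else.

### B. Oracle Codes

The encoder and detector share a uniform key $K\in\{0,1\}^k$. They also have access to an independent oracle $O$, which is a finite but arbitrarily large array of independent uniform bits, called *cells*. A query reads one cell.

**Definition 1.** An *oracle code* of length $n$ consists of two randomized algorithms.

- The encoder receives $K$, makes at most $T_{\rm enc}\ge1$ queries, and outputs $\mathbf X\in\mathcal X^n$.
- The detector receives $K$ and a word $\mathbf y\in\mathcal Y^n$, makes at most $T\ge1$ queries, and accepts or rejects.

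The detector is *nonadaptive* if the cells it reads depend only on $K$, $\mathbf y$ and its coins.

Let $\mathbf Y$ be the result of passing $\mathbf X$ through $W^n$. The *advantage* of the code is
$$\mathrm{Adv}=\Pr[\mathbf Y\text{ is accepted}]-\Pr[\mathbf Y_0\text{ is accepted}].$$
Let $\mathbf X_1,\dots,\mathbf X_S$ be codewords produced with the same $(K,O)$ and independent coins. Their *visibility* is
$$\delta=\mathrm{TV}\big(p_{\mathbf X_1\cdots\mathbf X_S},\,p_X^{nS}\big).$$
We measure the encoding cost by
$$L=\min\{T_{\rm enc},\,n\log|\mathcal X|\}.$$
Thus a short blocklength makes $L$ small, however many queries the encoder makes.

### C. Query Exponents

**Definition 2.** A sequence of codes indexed by $S$ is *good* if $k=o(S)$ and $\liminf_{S\to\infty}(\mathrm{Adv}-\delta)>0$. A pair $(\ell,d)\in[0,\infty)^2$ is *achievable* if some good sequence has $L\le S^{\ell+o(1)}$ and $T\le S^{d+o(1)}$.

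This requirement is deliberately weak. It asks only that the detector, given one noisy word, do better than a keyless observer given $S$ clean words. Our codes meet a much stronger requirement.

## IV. From Low Load to Low Advantage

Once a codeword is fixed, the channel noise turns the detector into a random decision tree on the oracle. The *load* of a cell is the probability that this tree reads it. The next proposition considers loads that are small under the uniform distribution. It shows that a change of distribution of moderate divergence then has little effect on the tree. Nothing is assumed about the loads under the new distribution.

**Proposition 1.** Consider a random decision tree of depth at most $T$ on $\omega\in\{-1,1\}^m$, chosen independently of $\omega$. Let $r_c(\omega)$ be the probability that it reads cell $c$ on input $\omega$. For every PMF $\nu$ on $\{-1,1\}^m$, every integer $q\ge2$ and every $0<\tau\le1/e$,
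$$\Pr_{\nu}[\text{accept}]-\Pr_{\mathbb U}[\text{accept}]\le\tau^{1-q}\,\mathsf E_{\mathbb U}\sum_c r_c^q+\sqrt\tau\Big[(q+1)D(\nu\|\mathbb U)+q\ln^2\frac{eT}{\tau}\Big]+\tau.\tag{1}$$

The proof is in Appendix A. For nonadaptive trees, inequalities of this kind follow from Shearer's lemma [15]. Large deviations for adaptive forests were studied in [16]. What we need from (1) is that the depth enters only through its logarithm.

## V. Optimal Query Exponents

The strong data-processing constant [17] of the source and channel is
$$\eta=\sup_{Q\ne p_X}\frac{D(QW\|p_Y)}{D(Q\|p_X)},$$
where $QW$ is the output PMF for the input PMF $Q$.

**Theorem 1.** The pair $(0,d)$ is achievable if and only if $d\ge1-\eta$.

In particular, for codewords of length $S^{o(1)}$, the least possible number of detector queries is $S^{1-\eta+o(1)}$.

For general $\ell$, let $\mathcal R$ be the closure of the set of pairs $(\ell,d)$ that satisfy
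$$\ell\ge\frac{I(U;Y|X)}{I(U;X)},\qquad d\ge\frac{I(U;X|Y)}{I(U;X)}\tag{2}$$
for some $U$ jointly distributed with $(X,Y)$ and having $I(U;X)>0$.

**Theorem 2.** The set of pairs achievable with nonadaptive detectors is $\mathcal R$.

The converse parts of Theorems 1 and 2 are proved in Appendices C and D. Both direct parts follow from the next result, which is proved in Appendix E.

**Proposition 2.** For every $(\ell,d)\in\mathcal R$ there are codes with $k=0$ and nonadaptive detectors such that

- $n$, $T_{\rm enc}$ and the encoding time are at most $S^{\ell+o(1)}$;
- $T$ and the detection time are at most $S^{d+o(1)}$;
- $\delta$ and $1-\mathrm{Adv}$ are negligible.

Moreover, $(0,1-\eta)\in\mathcal R$.

Running times assume random access to $\mathbf y$ and unit-cost sampling from fixed finite distributions.

*Remark 1.* The code starts with a seed drawn from the cover source. The seed selects a list of oracle addresses, and its noisy version selects a second list that is likely to meet the first. The two numerators in (2) are the exponents of the list sizes. The denominator measures how rarely any one address is used. The encoder appends one tag for each address on its list, which is why longer codewords allow a shorter search.

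*Remark 2.* The converses use a dual description of $\mathcal R$. Call $(\lambda,\mu)\in[0,\infty)^2$ *admissible* if
$$I(U;X)\le\lambda I(U;Y|X)+\mu I(U;X|Y)\quad\text{for every }U.\tag{3}$$
Lemma 1 in Appendix B shows that $\mathcal R$ consists of the nonnegative pairs with $\lambda\ell+\mu d\ge1$ for all admissible $(\lambda,\mu)$. For nonadaptive detectors we prove more than the exponent: no good sequence has $L^\lambda T^\mu=o(S)$.

## VI. Secret Key and Public Oracles

In Definition 1 the observer has no access to the oracle. Our converses therefore also hold for a public random oracle. As usual in black-box separations, the observer's computation is unlimited.

A key generation algorithm that uses $o(S)$ coins and queries fits the model: put its coins and answers into $K$, and answer later queries to those cells from $K$. Any primitive implemented by a stateless algorithm with a secret random oracle also fits, once its internal queries are counted. This class of primitives is the one considered in [5].

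In the other direction, the codes of Proposition 2 work with a public oracle. It suffices to prefix every query with a secret string of $\lceil\log^2S\rceil$ bits, which an observer making $S^{O(1)}$ queries finds with negligible probability. Replacing the oracle by a pseudorandom function gives the same exponents, counted in function calls, against polynomial-time observers.

## VII. Adaptive Detection of Long Codewords

By Theorem 1 and Proposition 2, adaptivity does not improve the exponent at $\ell=0$. For $\ell>0$ we prove the following bound in Appendix F.

**Proposition 3.** For any admissible $(\lambda,\mu)$, no good sequence of codes, adaptive or not, has $T_{\rm enc}^{1+\lambda}T^\mu=o(S)$.

This differs from the bound of Remark 2 by one factor of the encoding cost. We do not know whether that factor can be removed.

## VIII. Example: Binary Symmetric Case

Let $X$ be a uniform bit, let $W$ flip it with probability $p\in(0,\frac12)$, and put $\rho=1-2p$. The two-function Bonami–Beckner theorem [18, Ch. 9–10] states that, for $\alpha,\beta\in(0,1)$, inequality (8) of Appendix B holds for this source exactly when
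$$(1/\alpha-1)(1/\beta-1)\ge\rho^2.$$
By Lemma 1, the admissible pairs are therefore those with $\rho^2/\lambda+1/\mu\le1-\rho^2$. By the Cauchy–Schwarz inequality, the infimum of $\lambda\ell+\mu d$ over these pairs is $(\rho\sqrt\ell+\sqrt d)^2/(1-\rho^2)$. Hence
$$\mathcal R=\Big\{(\ell,d):\ \sqrt d+\rho\sqrt\ell\ge\sqrt{1-\rho^2}\Big\}.\tag{4}$$
Theorems 1 and 2 and Proposition 3 give the following values.

| Setting | Optimal exponent $d$ | At $p=0.1$ |
|---|---|---|
| $n=S^{o(1)}$, any detector | $4p(1-p)$ | $0.36$ |
| $T_{\rm enc},T\le S^{d+o(1)}$, nonadaptive detector | $p/(1-p)$ | $1/9$ |
| $T_{\rm enc},T\le S^{d+o(1)}$, any detector | between $p$ and $p/(1-p)$ | between $1/10$ and $1/9$ |

For comparison, a nonce needs about $2\log S$ bits to avoid repetitions. Searching the Hamming ball around the received nonce costs about $S^{0.94}$ queries at $p=0.1$.

The curve (4) is also the time–space tradeoff for hashing-based nearest-neighbor search [13]. The constant $4p(1-p)$ also governs the communication needed for agreement distillation [19].

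## IX. Conclusion

We have quantified how much undetectable, noise-resistant signaling a random oracle can support.

- For short codewords, the optimal detection exponent is $1-\eta$. Neither adaptive detection nor an encoder with unlimited queries improves it.
- For nonadaptive detectors, the full tradeoff between encoding and detection costs is the single-letter region (2).
- One construction, made of filters and parity tags, attains all of these exponents in time as well as in queries.

**Open problem.** We expect Theorem 2 to hold for adaptive detectors too, but have proved this only at $\ell=0$.

## Appendix A: Proof of Proposition 1

A *leaf* is one of the possible trees together with a path from its root to a decision. A leaf *contains* the cells read along that path.

For a partial assignment $z$, let $\Pr_z$ and $\mathsf E_z$ refer to the following experiment. The free cells of $\omega$ are filled uniformly. Then $q$ independent trees are run on this one input, and they reach leaves $\Lambda_1,\dots,\Lambda_q$.

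For a set $\mathcal A$ of rejecting leaves, let $F$ be the event $\Lambda_1\in\mathcal A$. Let $G$ be the event that all $q$ leaves lie in $\mathcal A$ and some cell is contained in all of them. Define
$$\Phi(z)=\max_{\mathcal A}\big\{\Pr\nolimits_z[F]-\tau^{1-q}\Pr\nolimits_z[G]\big\}.$$
Then $\Phi(z)\le\Pr_z[\text{reject}]$. Taking $\mathcal A$ to be the set of all rejecting leaves gives
$$\Phi(\emptyset)\ge\Pr_{\mathbb U}[\text{reject}]-\tau^{1-q}\,\mathsf E_{\mathbb U}\sum_cr_c^q.$$
We reveal a sample of $\nu$ in random order and show that $\Phi$ falls only a little.

### A. A Maximizing Set Has Low Load

Fix $z$ and a maximizing set $\mathcal A$. Deleting a leaf $\zeta\in\mathcal A$ lowers $\Pr_z[F]$ by $\Pr_z[\Lambda_1=\zeta]$. It lowers $\Pr_z[G]$ by at least $\Pr_z[G,\Lambda_1=\zeta]$. By maximality,
$$\Pr\nolimits_z[G,\Lambda_1=\zeta]\le\tau^{q-1}\Pr\nolimits_z[\Lambda_1=\zeta].$$

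Put $R_c=\Pr_z[F,\ c\in\Lambda_1]$. The leaves are independent given $\omega$. By Jensen's inequality, the probability that all of them lie in $\mathcal A$ and contain $c$ is at least $R_c^q$. Summing the last display over the leaves that contain $c$, we get
$$R_c^q\le\Pr\nolimits_z[G,\ c\in\Lambda_1]\le\tau^{q-1}R_c.$$
Consequently,
$$R_c\le\tau,\qquad\Pr\nolimits_z[G,\ c\in\Lambda_1\cup\dots\cup\Lambda_q]\le q\tau^q,\qquad\Pr\nolimits_z[G]\le\tau^{q-1}.\tag{5}$$

### B. Effect of Small Biases

This step is an exponential form of an argument of O'Donnell and Servedio [20]. Run one or more trees in succession. Let $\mathcal Q$ be the set of free cells they read, and let $B$ be an event determined by their leaves. For real numbers $a_c$, set
$$M=\sum_{c\in\mathcal Q}a_c\omega_c,\qquad M_2=\sum_{c\in\mathcal Q}a_c^2.$$

Given the leaves, the unread free cells are uniform. Hence $\sum_{c\text{ free}}a_c\mathsf E_z[1_B\,\omega_c]=\mathsf E_z[1_BM]$. Each newly read free cell is a fresh uniform sign, so $\mathsf E_z\exp(\pm\theta M-\theta^2M_2/2)\le1$ for every $\theta>0$. Jensen's inequality, conditional on $B$, now gives
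$$\Big|\sum_{c\text{ free}}a_c\mathsf E_z[1_B\,\omega_c]\Big|\le\frac\theta2\sum_{c\text{ free}}a_c^2\Pr\nolimits_z[B,\ c\in\mathcal Q]+\frac{\Pr_z[B]}{\theta}\ln\frac1{\Pr_z[B]}.\tag{6}$$

### C. Revealing the Cells

Draw $\omega^*\sim\nu$ and an independent uniform ordering of the cells. Let $z_t$ assign the first $t$ cells their values in $\omega^*$. For a free cell $c$, put $a_{t,c}=\mathsf E[\omega_c^*\mid z_t]$.

Assigning the value $s$ to a free cell $c$ changes $\Pr_z[B]$ by $s\,\mathsf E_z[1_B\,\omega_c]$. We bound $\Phi(z_{t+1})$ from below using the set that is optimal for $z_t$. Apply (6) to $F$ with one tree and to $G$ with $q$ trees, and then use (5). Since $x\ln(1/x)$ is at most 1 and increases on $[0,1/e]$, we obtain
$$\mathsf E[\Phi(z_{t+1})\mid z_t]\ge\Phi(z_t)-\frac1{m-t}\Big[\frac{\theta(q+1)\tau}{2}\sum_{c\text{ free}}a_{t,c}^2+\frac q\theta\ln\frac1\tau\Big].\tag{7}$$

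A sign with mean $a$ has divergence at least $a^2/2$ from a uniform sign. The chain rule therefore gives
$$\sum_t\mathsf E\,\frac1{m-t}\sum_{c\text{ free}}a_{t,c}^2\le2D(\nu\|\mathbb U).$$

Stop at $t^*=\lceil(1-\tau/T)m\rceil$, so that $\sum_{t<t^*}1/(m-t)\le\ln(eT/\tau)$. A tree run on $\omega^*$ reads a cell that is still free with probability at most $T(m-t^*)/m\le\tau$. Hence
$$\mathsf E\,\Phi(z_{t^*})\le\Pr_\nu[\text{reject}]+\tau.$$
Summing (7) over $t<t^*$ with $\theta=\tau^{-1/2}$ proves (1). ∎

## Appendix B: Lemmas for the Converse Proofs

The advantage is an average over the detector's coins. In all converse proofs we may therefore assume that the detector is deterministic.

### A. Admissible Pairs

Given $\lambda>0$ and $\mu>1$, put
$$\alpha=\frac{1+\lambda}{\lambda+\mu},\qquad\beta=\frac{\mu}{\lambda+\mu},\qquad\gamma=\alpha+\beta-1=\frac1{\lambda+\mu}.$$
Then $\alpha,\beta\in(0,1)$. Parts (ii) and (iii) below are due to Nair [21] and to Ahlswede and Gács [17], respectively. We include proofs for completeness.

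**Lemma 1.**

(i) A pair $(\ell,d)\in[0,\infty)^2$ lies in $\mathcal R$ if and only if $\lambda\ell+\mu d\ge1$ for every admissible $(\lambda,\mu)$.

(ii) A pair $(\lambda,\mu)$ is admissible if and only if $\lambda>0$, $\mu>1$, and for all $n$ and all $f,g\ge0$,
$$\mathsf E\big[f(\mathbf X_0)^\alpha g(\mathbf Y_0)^\beta\big]\le\big(\mathsf Ef(\mathbf X_0)\big)^\alpha\big(\mathsf Eg(\mathbf Y_0)\big)^\beta.\tag{8}$$

(iii) If $\eta<s<1$, then some admissible pair has $\mu=1/(1-s)$.

*Proof.* (i) The set $\mathcal R$ is nonempty, closed, and closed under increasing either coordinate. It is convex by time sharing between auxiliary variables. A nonnegative point outside it is therefore separated from it by a form with $\lambda,\mu\ge0$, which we can normalize to be less than 1 at the point and at least 1 on $\mathcal R$. The latter property is (3). The other direction is immediate.

(ii) Taking $U=Y$ and $U=X$ in (3) shows that $\lambda>0$ and $\mu>1$. Condition (3) can be rewritten as
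$$\alpha I(U;X)+\beta I(U;Y)\le I(U;XY).$$
Apply it at coordinate $i$ to the auxiliary $(U,X^{i-1},Y^{i-1})$ and sum over $i$. This gives the same inequality for $(\mathbf X_0,\mathbf Y_0)$.

For a PMF $Q\ll p_{XY}^n$, let $U$ be binary, and equal to 1 with conditional probability $\epsilon Q/p_{XY}^n$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives
$$\alpha D(Q_{\mathbf X}\|p_X^n)+\beta D(Q_{\mathbf Y}\|p_Y^n)\le D(Q\|p_{XY}^n).\tag{9}$$

Let $Z>0$ be the left side of (8), and take $Q=p_{XY}^nf^\alpha g^\beta/Z$. Then
$$\log Z=\alpha\mathsf E_Q\log f+\beta\mathsf E_Q\log g-D(Q\|p_{XY}^n).$$
Now (8) follows from (9) and the variational inequality $\mathsf E_Q\log h-D(Q\|P)\le\log\mathsf E_Ph$.

Conversely, the same variational inequality turns (8), with $f=Q_X/p_X$ and $g=Q_Y/p_Y$, into (9) for $n=1$. Averaging (9) over $Q=p_{XY|U=u}$ gives (3).

(iii) Write $\Delta(Q)=D(Q\|p_Y)$. We claim that for some constant $C$, all PMFs $Q,Q'$ on $\mathcal Y$ satisfy
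$$\Delta(Q)\le(s/\eta)\,\Delta(Q')+C\,\mathrm{TV}(Q,Q')^2.$$
Otherwise, take violating pairs with $C\to\infty$. Since $\Delta$ is bounded and continuous, a subsequence has both members tending to $p_Y$. Near $p_Y$, the function $\Delta$ is $(1+o(1))$ times a squared Euclidean distance from $p_Y$. As $s/\eta>1$, this contradicts the triangle inequality.

Apply the claim to $Q=p_{Y|U=u}$ and $Q'=p_{X|U=u}W$, and average over $u$. Pinsker's inequality and data processing give $I(U;Y)\le sI(U;X)+CI(U;Y|X)$. Since $I(U;X)\le I(U;Y)+I(U;X|Y)$, the pair $\big(C/(1-s),\,1/(1-s)\big)$ is admissible. ∎

### B. Revealing Part of the Oracle

Assume $\delta<1$ and put $\sigma=-\log(1-\delta)$. Using an extra coin, define an event $\mathcal E$ whose conditional probability, given everything else, is $\min\{1,\,p_X^{nS}/p_{\mathbf X_1\cdots\mathbf X_S}\}$ evaluated at the $S$ codewords. Then $\Pr[\mathcal E]=1-\delta$. A prime denotes conditioning on $\mathcal E$. We take $\mathbf X=\mathbf X_1$.

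A *view of size $m$* is a variable $V$ consisting of $K$, some independent coins, and the answers to at most $m$ adaptive queries chosen from these data. Let $\mathcal H$ be the set of cells read. Under $p_{O|V}$, the cells outside $\mathcal H$ are independent and uniform.

**Lemma 2.** For every view of size $m$,
$$D(p'_{\mathbf X|V}\|p_X^n|p'_V)\le(k+m+\sigma)/S,\tag{10}$$
$$D(p'_{O|V}\|p_{O|V}|p'_V)\le\sigma,\qquad D(p'_{O|V\mathbf X}\|p_{O|V}|p'_{V\mathbf X})\le\sigma+L.\tag{11}$$

*Proof.* The primed law of the $S$ codewords is at most $2^\sigma p_X^{nS}$. Their primed mutual information with $V$ is at most $k+m$. Their conditional divergence from $p_X^{nS}$, given $V$, is thus at most $k+m+\sigma$. Divergence from a product law is at least the sum of the marginal divergences, and the codewords are exchangeable. This proves (10).

Let $R$ denote the coins used to produce $\mathbf X$. Conditioning on $\mathcal E$ changes the joint law of all variables by divergence $\sigma$. Hence $D(p'_{O|VR}\|p_{O|V}|p'_{VR})\le\sigma$. Adding $\mathbf X$ to the conditioning raises this by $I'(O;\mathbf X|VR)$. That increase is at most $L$, because $\mathbf X$ takes at most $2^L$ values given $(K,R)$. Removing $R$ from the conditioning can only lower either divergence. This proves (11). ∎

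Define
$$\pi(v,\mathbf x)=\min\big\{(1-\delta)\,p'_{V\mathbf X}(v,\mathbf x),\ p_V(v)p_X^n(\mathbf x)\big\}.$$
This measure is dominated by each of $p'_{V\mathbf X}$, $p_{V\mathbf X}$ and $p_Vp_X^n$.

Given $(v,\mathbf x)$, run the detector on $\mathbf Y\sim W^n(\cdot|\mathbf x)$. Let $\Gamma(v,\mathbf x)$ be its acceptance probability when $O\sim p'_{O|v,\mathbf x}$, minus its acceptance probability when $O\sim p_{O|v}$.

**Lemma 3.** For every view of size $m$,
$$\mathrm{Adv}\le\delta+\sqrt{(k+m+\sigma)/S}+\sum_{v,\mathbf x}\pi(v,\mathbf x)\,\Gamma(v,\mathbf x).\tag{12}$$
The same holds if $\Gamma$ is defined with $p_{O|v,\mathbf x}$ in place of $p'_{O|v,\mathbf x}$.

*Proof.* We have $p_V\ge(1-\delta)p'_V$. By (10) and Pinsker's inequality, the total mass of $\pi$ is at least $1-\delta-\sqrt{(k+m+\sigma)/S}$. Count all the remaining mass as acceptance of $\mathbf Y$. On $\pi$, the acceptance probability is $\sum\pi\Gamma$ plus the $\pi$-weighted acceptance probability under $p_{O|v}$. Since $\pi\le p_Vp_X^n$, the latter is at most $\Pr[\mathbf Y_0\text{ is accepted}]$. ∎

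In each converse we fix $\xi\in(0,1)$ and use a view of size at most $\lceil\xi S\rceil$. If $\delta>1-\xi$, then $\mathrm{Adv}-\delta<\xi$ already. We may therefore assume $\sigma\le\log(1/\xi)$. It then suffices to prove
$$\sum\pi\Gamma\le o(1)\qquad\text{as }S\to\infty.\tag{13}$$
Indeed, (12) gives $\limsup(\mathrm{Adv}-\delta)\le\sqrt\xi$, and $\xi$ is arbitrary. Implied constants below may depend on $\xi$, $\lambda$ and $\mu$.

### C. Loads Outside the View

For fixed $(K,O)$, let $g_c(\mathbf y)$ indicate that the detector reads $c$ on input $\mathbf y$. Put
$$b_c=\mathsf Eg_c(\mathbf Y_0),\qquad r_c(\mathbf x)=\sum_{\mathbf y}W^n(\mathbf y|\mathbf x)\,g_c(\mathbf y).$$

**Lemma 4.** Let $(\lambda,\mu)$ be admissible, let $q_0=1/(1-\alpha)$, and suppose $T\le\xi S$. Form a view by running the detector on $N=\lfloor\xi S/T\rfloor$ independent samples of $p_Y^n$. Then
$$\Psi:=\mathsf E\sum_{c\notin\mathcal H}r_c(\mathbf X_0)^{q_0}=O\Big((T^\mu/S)^{1/(\mu-1)}\Big).$$

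*Proof.* Put $s=1/(\mu-1)$, so that $\beta q_0=1+s$. Fix $(K,O)$. Inequality (8) with $f=r_c^{q_0}$ and $g=g_c$ reads $\mathsf Er_c^{q_0}\le(\mathsf Er_c^{q_0})^\alpha b_c^\beta$. Hence $\mathsf Er_c^{q_0}\le b_c^{1+s}$.

The cell $c$ lies outside $\mathcal H$ with probability $(1-b_c)^N$. Also $b^s(1-b)^N\le(s/N)^s$ for $b\in[0,1]$, and $\sum_cb_c\le T$. Thus $\Psi\le T(s/N)^s$, and $N\ge\xi S/(2T)$. ∎

## Appendix C: Converse Proof of Theorem 1

Suppose $L=S^{o(1)}$ and $T\le S^{d+o(1)}$ with $d<1-\eta$. By Lemma 1(iii), there is an admissible pair with $\mu d<1$. The view of Lemma 4 then has $\Psi\le S^{-\kappa}$ for some $\kappa>0$ and all large $S$.

Let $q=\lceil q_0\rceil\ge2$ and $\tau=S^{-\kappa/q}$. For each $(v,\mathbf x)$, the detector with input $\mathbf Y\sim W^n(\cdot|\mathbf x)$ is a random decision tree on the cells outside $\mathcal H$. Its loads are $r_c(\mathbf x)$. Apply Proposition 1 with $\nu=p'_{O|v,\mathbf x}$, and sum against $\pi$.

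For the load term, use $\pi\le p_Vp_X^n$ and $r_c^q\le r_c^{q_0}$. For the divergence term, use $\pi\le p'_{V\mathbf X}$ and (11). The result is
$$\sum\pi\Gamma\le\tau^{1-q}\Psi+\sqrt\tau\Big[(q+1)(\sigma+L)+q\ln^2\frac{eT}\tau\Big]+\tau\le2\tau+\sqrt\tau\,S^{o(1)}.$$
This tends to zero, which proves (13). ∎

## Appendix D: Converse Proof of Theorem 2

Let $(\lambda,\mu)$ be admissible and suppose $L^\lambda T^\mu=o(S)$. By Lemma 1(i), this covers every pair outside $\mathcal R$.

Since the detector is nonadaptive, $g_c$ and $b_c$ depend on $K$ but not on $O$. For each value of $K$, number the cells $1,2,\dots$ in nonincreasing order of $b_c$. Then $b_i\le T/i$. We add unused cells as needed. Let $m_0=\lceil\xi S\rceil$, and take the view $V=(K,O_1,\dots,O_{m_0})$.

### A. Assigning Information to Cells

For $i>m_0$, define
$$w_i(v,\mathbf x)=1-H'(O_i\mid O_1,\dots,O_{i-1},V=v,\mathbf X=\mathbf x)\in[0,1],\qquad a_i=\mathsf E'w_i(V,\mathbf X).$$
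Conditioning reduces entropy. Under $p'_{O|v,\mathbf x}$, any fixed set $I$ of cells outside $\mathcal H$ therefore has divergence at most $\sum_{i\in I}w_i(v,\mathbf x)$ from uniform.

Apply this to the set of cells that the detector reads on $\mathbf y$. The Pinsker and Cauchy–Schwarz inequalities give $\sum\pi\Gamma\le\sqrt\Sigma$, where
$$\Sigma=\sum_{i>m_0}\sum_{v,\mathbf x}\pi(v,\mathbf x)\,w_i(v,\mathbf x)\,r_i(\mathbf x).$$

The function $f_i=w_i\pi/(p_Vp_X^n)$ takes values in $[0,1]$, so $f_i\le f_i^\alpha$. Its mean under $p_Vp_X^n$ is at most $a_i$. Apply (8) to $f_i$ and $g_i$ for each $v$, and then use Jensen's inequality over $v$. This gives
$$\Sigma\le\sum_{i>m_0}a_i^\alpha\,(T/i)^\beta.\tag{14}$$

### B. Summing over the Cells

For $m>m_0$, let $O_I=(O_{m_0+1},\dots,O_m)$. The chain rule gives
$$\sum_{m_0<i\le m}a_i=D(p'_{O_I|V}\|\mathbb U|p'_V)+I'(O_I;\mathbf X|V).$$
The first term is at most $\sigma$, by (11). The second is at most $(k+m+\sigma)/S$, by (10) applied to the larger view $(V,O_I)$. The whole sum is also at most $\sigma+L$, again by (11). Since $m\ge\xi S$ and $L\ge1$,
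$$\sum_{m_0<i\le m}a_i=O\big(\min\{m/S,\,L\}\big).$$

Split (14) into ranges $m<i\le2m$, with $m=2^jm_0$. By concavity of $x^\alpha$, one range contributes
$$O\big(m^{-\gamma}\,T^\beta\min\{m/S,L\}^\alpha\big).$$
These bounds grow like $m^{1-\beta}$ for $m\le SL$, and decay like $m^{-\gamma}$ afterwards. Both series are geometric, so
$$\Sigma=O\big((SL)^{-\gamma}L^\alpha T^\beta\big)=O\big((L^\lambda T^\mu/S)^\gamma\big)=o(1).$$
This proves (13). ∎

## Appendix E: Proof of Proposition 2

Fix $U$ with $I(U;X)>0$, and let $(\ell,d)$ satisfy (2) with equality. For each small $\epsilon>0$ we construct codes with exponents $\ell+O(\epsilon)$ and $d+O(\epsilon)$. Letting $\epsilon$ decrease and $U$ vary slowly enough with $S$ then covers all of $\mathcal R$.

### A. Filters

For all sufficiently large $b$, there are a finite set $\mathcal M$ and lists $\mathsf A(\mathbf x),\mathsf B(\mathbf y)\subseteq\mathcal M$ with the following properties, where $(\mathbf X,\mathbf Y)\sim p_{XY}^b$:

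1. $\Pr[u\in\mathsf A(\mathbf X)]\le2^{-b(I(U;X)-\epsilon)}$ for every $u\in\mathcal M$;
2. $|\mathsf A(\mathbf x)|\le2^{b(I(U;Y|X)+3\epsilon)}$ and $|\mathsf B(\mathbf y)|\le2^{b(I(U;X|Y)+3\epsilon)}$;
3. $\Pr[\mathsf A(\mathbf X)\cap\mathsf B(\mathbf Y)\ne\emptyset]\ge\frac12$.

To see this, draw $\lceil2^{b(I(U;XY)+\epsilon)}\rceil$ words independently from $p_U^b$. Let each list contain the indices of the words that are jointly typical with its argument, with a sufficiently small typicality tolerance. Property 1 and its analogue for $\mathsf B$ are standard type estimates [22]. By the covering lemma [22], some word is jointly typical with $(\mathbf X,\mathbf Y)$ with probability tending to 1. By Markov's inequality, the lists obey property 2 with probability tending to 1. Replace oversized lists by empty ones, and fix a good choice of words.

Take $r=\lceil\log S/(b(I(U;X)-\epsilon))\rceil$, where the constant $b$ is so large that $2^r=O(S^\epsilon)$. A *seed* consists of $r$ blocks of length $b$, and an *address* is an element of $\mathcal M^r$. The encoder's list is the product of the $r$ lists $\mathsf A$, and the detector's list is the product of the $r$ lists $\mathsf B$.

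Their sizes are at most $J=S^{\ell+O(\epsilon)}$ and $S^{d+O(\epsilon)}$, respectively. They intersect with probability at least $2^{-r}$. Each address is on the encoder's list with probability at most $1/S$.

### B. Tags

Since $X$ and $Y$ are dependent, there are zero-mean functions $\phi(X),\psi(Y)\in[-1,1]$ with $\theta=\mathsf E[\phi(X)\psi(Y)]>0$. To transmit a sign $s$, emit a symbol with PMF $p_X(x)(1+s\phi(x))$. On receiving $y$, draw a sign $\hat s$ with mean $\psi(y)$. Then $\mathsf E[\hat s\mid s]=\theta s$. A uniform sign produces an innocent symbol, and an innocent symbol produces a uniform sign.

Set
$$j=\lceil\log^{2/3}S\rceil,\qquad B=2^{\lceil\log^{3/4}S\rceil},\qquad w=\lceil\theta^{-2j-2}\log^2S\rceil,\qquad t=\lceil\log^{5/4}S\rceil.$$
A *tag key* is an array of independent uniform indices $v_{ih}\in\{1,\dots,B\}$, for $i\le w$ and $h\le j$. A *tag* consists of a fresh $j\times B$ array $a$ of uniform signs, followed by the $w$ signs
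$$z_i=\prod_{h=1}^ja_{h,v_{ih}}.$$
Keys and tags both have size $S^{o(1)}$. A received tag *passes* if $\sum_i\hat z_i\prod_h\hat a_{h,v_{ih}}\ge w\theta^{j+1}/2$. We need three facts.

- Uniform signs pass with probability at most $\exp(-(\log^2S)/8)$, by Hoeffding's inequality.
- A transmitted tag passes with probability $1-o(1)$. Indeed, with probability at least $1-jw^2/B=1-o(1)$, the $w$ tests use disjoint positions. They are then independent, with mean $\theta^{j+1}$.
- Any $t$ or fewer tags with the same key are jointly within distance $w(2^tB^{-j})^{1/2}$ of uniform, and this distance is negligible.

For the last fact, condition on the $t$ arrays. The vectors $(z_i^{(1)},\dots,z_i^{(t)})$ are then independent over $i$. Each nontrivial Fourier coefficient of their common law is a product of $j$ independent averages of $B$ uniform signs. Its mean square is $B^{-j}$. Parseval's identity and the Cauchy–Schwarz inequality give the bound.

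### C. Encoder and Detector

A codeword has $\lceil2^r\log^2S\rceil$ segments, each using its own part of the oracle. A segment consists of a seed followed by slots, each the size of one tag. The number of slots is the least power of two that is at least $2J$. For each address, the oracle stores a slot number and a tag key.

The encoder draws the seed from the cover source and goes through its list in a fixed order. For each address, it writes a fresh tag into the designated slot, unless that slot is already occupied. It fills the remaining slots with uniform signs and transmits all signs as described above.

The detector forms its list from each received seed. For each address on the list, it tests the designated slot with the corresponding key. It accepts if any test passes. The oracle cells it reads depend only on the received seeds, so it is nonadaptive. The stated bounds on length, queries and time follow from the list sizes.

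### D. Error Probability and Visibility

An innocent word undergoes $S^{O(1)}$ tests, so it is accepted with negligible probability.

For a codeword, the two lists of a segment share an address with probability at least $2^{-r}$. The first shared address has its slot to itself with probability at least $\frac12$. For large $S$, each segment therefore causes acceptance with probability at least $2^{-r}/3$. Segments are independent, so the miss probability is at most $\exp(-(\log^2S)/3)$.

Now consider $S$ codewords. Their seeds have exactly the cover distribution. A given address of a given segment appears on more than $t$ of the $S$ lists with probability at most $\binom S{t+1}S^{-t-1}\le1/t!$. There are $S^{O(1)}$ addresses, so except with negligible probability none appears that often.

Condition on such seeds and on all slot numbers. Tags of different addresses are then independent. By the third fact above, all transmitted signs together are within negligible distance of uniform. Hence $\delta$ is negligible.

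### E. The Point $(0,1-\eta)$

Given $Q\ne p_X$, let $U$ be binary with $\Pr[U=1\mid X,Y]=\epsilon Q(X)/p_X(X)$. Then $I(U;Y|X)=0$. As $\epsilon\to0$,
$$\frac{I(U;X|Y)}{I(U;X)}=1-\frac{I(U;Y)}{I(U;X)}\longrightarrow1-\frac{D(QW\|p_Y)}{D(Q\|p_X)}.$$
Since $\mathcal R$ is closed, it contains $(0,1-\eta)$. ∎

## Appendix F: Proof of Proposition 3

Suppose $T_{\rm enc}^{1+\lambda}T^\mu=o(S)$. Use the view of Lemma 4 and the second form of Lemma 3.

Let $\mathcal Q$ be the set of cells outside $\mathcal H$ that the encoder reads. Obtain $\tilde O$ from $O$ by resampling the cells in $\mathcal Q$. Given $V=v$ and the encoder's coins and answers, $\tilde O$ has law $p_{O|v}$. Hence $\tilde O$ is independent of $(\mathbf X,\mathcal Q)$ given $V$.

The detector behaves identically on $O$ and $\tilde O$ unless its run on $\tilde O$ meets $\mathcal Q$. Put $f_c=\Pr[c\in\mathcal Q\mid v,\mathbf x]$, so that $0\le f_c\le1$ and $\sum_cf_c\le T_{\rm enc}$. Hölder's inequality gives
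$$\Gamma(v,\mathbf x)\le\mathsf E_{p_{O|v}}\sum_{c\notin\mathcal H}f_c\,r_c(\mathbf x)\le T_{\rm enc}^{\alpha}\ \mathsf E_{p_{O|v}}\Big(\sum_{c\notin\mathcal H}r_c(\mathbf x)^{q_0}\Big)^{1/q_0}.$$
Sum against $\pi\le p_Vp_X^n$, and apply Jensen's inequality and Lemma 4:
$$\sum\pi\Gamma\le T_{\rm enc}^\alpha\,\Psi^{1/q_0}=O\big((T_{\rm enc}^{1+\lambda}T^\mu/S)^\gamma\big)=o(1).$$
This proves (13). ∎
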